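\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lema}[prop]{Lemma}
\newtheorem*{teosin}{Theorem}
\theoremstyle{remark}
\newtheorem*{ob}{Remark}

\title[Mean curvature integrals in hyperbolic space]{Sharp inequalities for mean curvature integrals in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the mean curvature integrals of a convex domain in $\HH^{n+1}$ satisfy $M_0<M_1<\dots<M_{n-2}$ when $n\geq 4$, and $M_1>\frac\pi4 M_0$ when $n=2$. All these constants are optimal. We also solve Santal\'o's problem on the least total mean curvature of a convex surface of given area in $\HH^3$, up to an error that tends to zero as the area grows. The bounds for $M_1$ extend to manifolds of variable negative curvature.
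\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a compact convex domain with smooth boundary in the hyperbolic space $\HH^{n+1}$, $n\geq2$. The boundary of the tube $K_t$ of radius $t$ around $K$ has area
\begin{equation}\label{eq:steiner}
\area(\partial K_t)=\sum_{j=0}^n\binom nj M_j(K)\cosh^{n-j}(t)\sinh^j(t).
\end{equation}
The coefficients are the \emph{mean curvature integrals} $M_j(K)=\int_{\partial K}E_j$, where $E_j$ is the $j$-th elementary symmetric function of the principal curvatures, normalized by $E_j(1,\dots,1)=1$. In euclidean space, scaling rules out any linear inequality between two of these integrals. In $\HH^{n+1}$ such inequalities exist. A ball of radius $r$ has $M_{j+1}/M_j=\coth r$, so no constant larger than $1$ is possible.

The basic result is due to Gallego and Solanes \cite{GS}. They proved that the suitably normalized quermassintegrals of $K$ form an increasing sequence. This gives the sharp inequality $M_i>M_j$ for $i\geq j+2$. For consecutive indices it only gives
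\begin{equation}\label{eq:GS}
M_{j+1}(K)>\frac{n-j-1}{n-j}\,M_j(K),
\end{equation}
and the problem of finding the best constants was left open. The nonlinear Alexandrov--Fenchel inequalities between quermassintegrals are now known, by Wang and Xia \cite{WX} for horospherically convex domains and by Wei and Zhang \cite{WZ} for all convex ones. For large domains they lead again to \eqref{eq:GS}.

The case of $\HH^3$ has a longer history. Santal\'o \cite{Sa63} asked whether spheres minimize $M_1$ among convex surfaces of a given area. Naveira and Solanes observed that they do not (see \cite{Na}). Indeed, a flat disc $D_R$ of radius $R$, whose two faces both count as boundary, has
\begin{equation}\label{eq:disc}
M_0(D_R)=4\pi(\cosh R-1),\qquad M_1(D_R)=\pi^2\sinh R,
\end{equation}
and $M_1/M_0$ tends to $\pi/4$. Finding the least possible value of $M_1$ is known as \emph{Santal\'o's problem}. Ghomi and Spruck \cite{GhS} proved
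\begin{equation}\label{eq:GhS}
M_1^2\geq 4\pi M_0+\tfrac12M_0^2,
\end{equation}
even in simply connected $3$-manifolds of curvature at most $-1$. This raised the constant $1/2$ of \eqref{eq:GS} to $1/\sqrt2$. As far as we know, the optimal constant has remained confined between $1/\sqrt2$ and $\pi/4$.

\medskip
Here we determine the optimal constant in $\HH^3$, and in all dimensions $n+1\geq 5$ for $j\leq n-3$.

\begin{teosin}
Let $K\subset\HH^{n+1}$ be a compact convex domain with smooth boundary.
\begin{enumerate}[i)]
\item If $n\geq4$, then $M_{j+1}(K)>M_j(K)$ for $0\leq j\leq n-3$.
\item If $n=2$, then $M_1(K)>\frac\pi4M_0(K)$.
\end{enumerate}
None of these constants can be improved. Moreover, in $\HH^3$,
\[
\inf\{M_1(K): M_0(K)=A\}=\frac\pi4A+\pi^2+o(1)\qquad\text{as }A\to\infty .
\]
\end{teosin}

By \eqref{eq:disc}, the last statement says that large flat discs solve Santal\'o's problem up to an additive error that tends to zero. The inequalities for $j=0$ hold in every Cartan--Hadamard manifold of curvature at most $-1$ (Theorem \ref{teo:CH}). We also obtain the sharp bound for $j=0$ in the quaternionic and octonionic hyperbolic spaces, and in complex hyperbolic spaces of complex dimension at least $4$ (Corollary \ref{cor:rankone}).

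\medskip
Our proof of Proposition \ref{prop:formula} uses a device from the approach of Solanes and Trillo \cite{ST} to tube formulas. They evaluate a valuation on a tube by integrating a differential form over the chain swept out by the normal cycle. On a space form, the resulting derivative operator is the sum of a raising and a lowering operator. We integrate over the analogous chain for the tubes around an interior point of $K$, truncated by $K$. Their normal cycles have a corner along $\partial K$. The corner contributes a one-dimensional integral, and two integrations by parts yield a new three-term inequality for the quermassintegrals (Theorem \ref{teo:three}):
\[
(i+3)(W_{i+2}-W_{i+1})>(i+1)(W_{i+1}-W_i).
\]
The form of the derivative operator turns this into statement $i)$. Stokes' theorem on the sphere bundle was also used by Ghomi and Spruck \cite{GhS2} to compare the curvature integrals of nested hypersurfaces.

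\medskip
Some cases remain open. For $j=n-1$ the best constant is $0$, as long segments show. For $j=n-2\geq1$ we improve the constant $1/2$ of \eqref{eq:GS} to $n/(n+1)$, but we do not know the optimal one. For $j=0$ in $\HH^4$ we only show that it lies in $[29/30,1)$. We do not determine the exact minimizers in Santal\'o's problem.

\section{Background}

\subsection{Invariant forms}
Throughout the paper, a \emph{convex domain} is a compact convex set with nonempty interior and smooth boundary. We write $\nu$ for its outer unit normal and $h\geq0$ for its second fundamental form.

Let $S\HH^{n+1}$ be the unit tangent bundle, with contact form $\alpha=\langle dx,v\rangle$. At a point $(x,v)$, complete $v$ to a positive orthonormal frame $v,e_1,\dots,e_n$ and put
\[
\eta_a=\langle dx,e_a\rangle,\qquad \omega_a=\langle\nabla v,e_a\rangle .
\]
The identity
\begin{equation}\label{eq:kappa}
(\eta_1+t\omega_1)\wedge\dots\wedge(\eta_n+t\omega_n)=\sum_{j=0}^n\binom nj t^j\kappa_j
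\end{equation}
defines invariant $n$-forms $\kappa_0,\dots,\kappa_n$. The normal cycle of a convex domain is $N(K)=\{(x,\nu(x)):x\in\partial K\}$, and
\[
M_j(K)=\int_{N(K)}\kappa_j .
\]

This formula makes sense for every compact convex set. We will use the following standard fact \cite{Za,RZ}: when compact convex sets of $\R^{n+1}$ converge in the Hausdorff metric, their normal cycles have bounded mass and converge weakly. By the Klein model, the same holds locally in $\HH^{n+1}$. In particular the $M_j$ are continuous. Since convex domains are dense, the inequalities below extend, in non-strict form, to all compact convex sets.

\subsection{The derivative operator}
The structure equations give $d\eta_a=\alpha\wedge\omega_a$ and $d\omega_a=\alpha\wedge\eta_a$, up to connection terms of $v^\perp$ that cancel in \eqref{eq:kappa}. Hence
\begin{equation}\label{eq:dkappa}
d\kappa_j=\alpha\wedge\big((n-j)\kappa_{j+1}+j\kappa_{j-1}\big)
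\end{equation}
(cf.\ \cite[Lemma 3.1]{Fu}). Let $\partial\mu(K)=\frac{d}{dt}\big|_{t=0}\mu(K_t)$ be the derivative operator of \cite{ST}. Contracting \eqref{eq:dkappa} with the Reeb field gives
\[
\partial M_j=(n-j)M_{j+1}+jM_{j-1}.
\]

We define $W_0,\dots,W_n$ by $W_0=\vol$ and
\begin{equation}\label{eq:MW}
M_j=(n-j)W_{j+1}+jW_{j-1},\qquad 0\leq j\leq n-1 .
\end{equation}
These are the \emph{quermassintegrals}. Up to a constant, $W_i(K)$ is the measure of the $i$-dimensional totally geodesic subspaces meeting $K$ (see \cite{GS}). They satisfy $\partial W_j=M_j$, so $\partial$ acts on the $W_j$ by the same two-term rule as on the $M_j$. Only the definition \eqref{eq:MW} will be needed.

Put $\Delta_i=W_{i+1}-W_i$ for $0\leq i\leq n-1$. Subtracting two consecutive equations \eqref{eq:MW} we get
\begin{equation}\label{eq:differences}
M_{j+1}-M_j=(n-j-1)\Delta_{j+1}-\Delta_j+j\Delta_{j-1},\qquad 0\leq j\leq n-2 .
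\end{equation}
The result of \cite{GS} is that $\Delta_i>0$. The difficulty in comparing $M_{j+1}$ with $M_j$ is the negative term in \eqref{eq:differences}.

\section{Tubes inside a convex domain}

Let $K$ be a convex domain in $\HH^{n+1}$, or more generally in a Cartan--Hadamard manifold of dimension $n+1$. Fix an interior point $o$, and let $\rho$ be the distance to $o$ and $\xi=\nabla\rho$. At each point of $\partial K$ let $\theta$ be the angle between $\xi$ and $\nu$. By convexity $\theta\leq\pi/2$, and in $\HH^{n+1}$ the inequality is strict. Where $\theta>0$, let $h'$ be the restriction of $h$ to the $(n-1)$-dimensional space $\{\xi,\nu\}^\perp$. All the expressions involving $h'$ below carry a factor that vanishes at $\theta=0$.

\subsection{Hyperbolic space}
Put $k=\coth\rho$ and, for $0\leq s\leq1$,
\begin{equation}\label{eq:u}
u(s)=\sqrt{1-s^2\sin^2\theta}-s\cos\theta,\qquad w(s)=\frac{\sin^2\theta}{\sqrt{1-s^2\sin^2\theta}} .
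\end{equation}
For a symmetric form in $n-1$ variables, $E_p$ denotes the normalized $p$-th symmetric function of its $n-1$ eigenvalues.

\begin{prop}\label{prop:formula}
For a convex domain $K\subset\HH^{n+1}$ and $0\leq i\leq n$,
\begin{equation}\label{eq:formula}
W_i(K)=\int_Kk^i+\frac in\int_{\partial K}\int_0^1 s\,E_{i-1}\big(skI+u(s)h'\big)\,w(s)\,ds .
\end{equation}
\end{prop}

\begin{proof}
Let $B_r$ be the ball of radius $r$ centered at $o$. We parametrize the chain swept out by the normal cycles of the sets $K\cap B_r$, $r\geq\varepsilon$. Attach a collar $\partial K\times[0,1]$ to the outside of $K\setminus B_\varepsilon$, and extend the orientation. Map the resulting manifold to $S\HH^{n+1}$ by
\[
x\longmapsto(x,\xi)\quad\text{on }K\setminus B_\varepsilon,\qquad
(x,\lambda)\longmapsto\Big(x,\frac{(1-\lambda)\xi+\lambda\nu}{|(1-\lambda)\xi+\lambda\nu|}\Big)\quad\text{on the collar}.
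\]
This is a piecewise smooth chain $\mathcal C_\varepsilon$ with boundary $N(K)-N(B_\varepsilon)$. We claim that $Q_i:=\lim_{\varepsilon\to0}\int_{\mathcal C_\varepsilon}\alpha\wedge\kappa_i$ is the right hand side of \eqref{eq:formula}.

On $K\setminus B_\varepsilon$ we have $\omega_a=k\eta_a$, so $\alpha\wedge\kappa_i$ pulls back to $k^i$ times the volume form. This is integrable at $o$ because $i\leq n$.

On the collar, the pull-back vanishes where $\theta=0$, since there the map does not depend on $\lambda$. Where $\theta>0$ we replace $\lambda$ by the angle $\tau\in[0,\theta]$ from $\xi$ to $v$. Then
\[
v=s\xi+u\nu,\qquad s=\frac{\sin(\theta-\tau)}{\sin\theta},\qquad u=\frac{\sin\tau}{\sin\theta}=u(s).
\]
Let $f_1$ be the unit vector along the tangential part of $\xi$, and complete it to a positive orthonormal frame $\nu,f_1,e_2,\dots,e_n$. Then $v,e_1,e_2,\dots,e_n$ is a positive frame with $e_1=-\partial v/\partial\tau$. The basis $\partial_\tau,f_1,e_2,\dots,e_n$ is positive on the collar, and we have the following values.
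\begin{itemize}
\item The form $\alpha$ equals $s\sin\theta$ on $f_1$ and vanishes on the other vectors.
\item On $\partial_\tau$ we have $\omega_1=-1$, and the other $\omega_a$ and all the $\eta_a$ vanish.
\item For $a,b\geq2$ we have $\eta_a(e_b)=\delta_{ab}$ and $\omega_a(e_b)=sk\delta_{ab}+uh_{ab}$.
\end{itemize}
Therefore
\[
\sum_i\binom ni t^i(\alpha\wedge\kappa_i)(\partial_\tau,f_1,e_2,\dots,e_n)=s\sin\theta\cdot t\det\big(I+t(skI+uh')\big).
\]
So the pull-back of $\alpha\wedge\kappa_i$ has density $\frac in s\sin\theta\,E_{i-1}(skI+uh')$. As $\sin\theta\,|d\tau|=w(s)\,|ds|$, the claim follows.

Finally, $M_j(B_\varepsilon)\to0$ for $j\leq n-1$. By Stokes' theorem and \eqref{eq:dkappa},
\[
M_j(K)=(n-j)Q_{j+1}+jQ_{j-1},\qquad 0\leq j\leq n-1.
\]
Since $Q_0=\vol(K)$, comparing with \eqref{eq:MW} gives $Q_i=W_i(K)$.
\end{proof}

\subsection{Cartan--Hadamard manifolds}
For $M_1$, the preceding formula can be written as an integral over $\partial K$ alone. In this form it survives in variable curvature, and it has a direct proof. Let $H=\tr h=nE_1$ and $\mathcal A=\nabla^2\rho$. Write $\nu=\cos\theta\,\xi+\sin\theta\,e$ with $e\perp\xi$ a unit vector, and put $a=\mathcal A(e,e)$.

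\begin{prop}\label{prop:riem}
For a convex domain $K$ in a Cartan--Hadamard manifold,
\begin{equation}\label{eq:riem}
\int_{\partial K}H=\int_{\partial K}\Big(\frac{\theta}{\sin\theta}(\tr\mathcal A-a)+a\cos\theta+(1-\theta\cot\theta)\tr h'\Big).
\end{equation}
\end{prop}

\begin{proof}
Put $c=\cos\theta$ and $\xi^T=\xi-c\nu$. The quotient $\varphi=\theta/\sin\theta$ is a smooth function of $c\in(-1,1]$, and
\[
(1-c^2)\,\varphi'(c)=c\varphi-1 .
\]
Since $\mathcal A\xi=0$, we have $\mathcal A(\nu,\nu)=(1-c^2)a$. Also $h(\xi^T,\xi^T)=(1-c^2)(H-\tr h')$. Hence, on $\partial K$,
\begin{align*}
\div\xi^T&=\tr\mathcal A-(1-c^2)a-cH,\\
dc(\xi^T)&=h(\xi^T,\xi^T)+\mathcal A(\xi^T,\nu)=(1-c^2)(H-\tr h'-ca).
\end{align*}
It follows that
\begin{align*}
\div(\varphi\,\xi^T)&=\varphi\big(\tr\mathcal A-(1-c^2)a-cH\big)+(c\varphi-1)(H-\tr h'-ca)\\
&=\varphi(\tr\mathcal A-a)+ca+(1-c\varphi)\tr h'-H .
\end{align*}
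The integral of the left hand side over $\partial K$ is zero.
\end{proof}

In $\HH^{n+1}$ we have $\mathcal A=kI$ on $\xi^\perp$, and \eqref{eq:riem} becomes
\begin{equation}\label{eq:M1}
nM_1(K)=\int_{\partial K}\big(g_n(\theta)\coth\rho+(1-\theta\cot\theta)\tr h'\big),\qquad
g_n(\theta)=\frac{(n-1)\theta}{\sin\theta}+\cos\theta .
\end{equation}

\section{A model for the corner terms}

We now prove the one-variable inequalities that control \eqref{eq:formula} and \eqref{eq:riem}.

\subsection{A sequence of moments}
Fix an integer $p\geq0$ and a number $k\geq1$. Given $\chi\in C^2([0,1])$, put $m_i=0$ for $i\leq p$ and
\begin{equation}\label{eq:moments}
m_i=i\binom{i-1}{p}\int_0^1s^{i-p-1}(1-s)^p\chi(s)\,ds,\qquad i>p .
\end{equation}

\begin{lema}\label{lema:model}
Suppose that $\chi$ is nondecreasing and convex, with $\chi(0)=0$. Then the numbers $d_i=k^{i-p}m_{i+1}-k^{i-p-1}m_i$ satisfy
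\[
d_i\geq0,\qquad (i+3)\,d_{i+1}\geq(i+1)\,d_i,\qquad i\geq0 .
\]
\end{lema}

\begin{proof}
Assume first that $k=1$, and write $\delta_i=m_{i+1}-m_i$. For $i<p$ we have $\delta_i=0$. Let $i\geq p$ and $q=i-p$. Since
\[
i\binom{i-1}p=q\binom ip,\qquad
\frac{d}{ds}\big(s^q(1-s)^{p+1}\big)=\big(qs^{q-1}-(i+1)s^q\big)(1-s)^p,
\]
an integration by parts gives
\[
\delta_i=\binom ip\int_0^1s^q(1-s)^{p+1}\chi'(s)\,ds\geq0 .
\]
Next, $\binom{i+1}p=\frac{i+1}{q+1}\binom ip$. Integrating by parts again,
\begin{align*}
(i+3)\delta_{i+1}-(i+1)\delta_i&=\frac{i+1}{q+1}\binom ip\int_0^1\big((i+3)s-(q+1)\big)s^q(1-s)^{p+1}\chi'(s)\,ds\\
&=\frac{i+1}{q+1}\binom ip\int_0^1s^{q+1}(1-s)^{p+2}\chi''(s)\,ds\geq0 .
\end{align*}
For $i<p$ the second inequality of the statement follows from the first. This settles the case $k=1$.

In general,
\[
d_i=k^{i-p-1}\big(\delta_i+(k-1)m_{i+1}\big).
\]
The sequences $k^{i-p-1}$ and $m_{i+1}$ are nonnegative and nondecreasing in $i$, so both inequalities persist.
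\end{proof}

\begin{lema}\label{lema:chi}
Let $0\leq\theta<\pi/2$, and let $u,w$ be given by \eqref{eq:u}. For every integer $p\geq0$, the function
\[
\chi_p(s)=s\,w(s)\Big(\frac{u(s)}{1-s}\Big)^p
\]
is smooth, nondecreasing and convex on $[0,1]$, and $\chi_p(0)=0$.
\end{lema}

\begin{proof}
The nonnegative, nondecreasing, convex smooth functions on $[0,1]$ are closed under sums and products. This class contains $s$. It contains $w$, whose power series has nonnegative coefficients. Hence it contains $-u'=\cos\theta+s\,w$. Since $u(1)=0$,
\[
\frac{u(s)}{1-s}=\int_0^1-u'(1-r+rs)\,dr ,
\]
and this function belongs to the class too.
\end{proof}

\subsection{The functions $g_n$}

\begin{lema}\label{lema:g}
For $0\leq\theta\leq\pi/2$ the following hold.
\begin{enumerate}[i)]
\item $g_2(\theta)\geq\frac\pi2+c_0\cos^2\theta$ for some constant $c_0>0$.
\item $g_3(\theta)>2.9$, and $g_3(\theta)<3$ for small $\theta>0$.
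\item $1-\cos\theta\leq3\big(\frac{\theta}{\sin\theta}-1\big)$. In particular $g_n(\theta)\geq n$ for $n\geq4$.
\end{enumerate}
\end{lema}

\begin{proof}
$i)$ We have $g_2(\pi/2)=\pi/2$ and
\[
g_2'(\theta)=-\cos\theta\;\frac{\theta-\sin\theta\cos\theta}{\sin^2\theta}.
\]
Thus $g_2$ is strictly decreasing and $g_2''(\pi/2)>0$.

$ii)$ The power series of $\theta/\sin\theta$ has positive coefficients and begins with $1+\frac{\theta^2}6+\frac{7\theta^4}{360}+\frac{31\theta^6}{15120}$. Together with $\cos\theta\geq1-\frac{\theta^2}2+\frac{\theta^4}{24}-\frac{\theta^6}{720}$, this gives
\[
g_3(\theta)\geq3-\frac{\theta^2}6+\frac{29\,\theta^4}{360}\geq3-\frac5{58}>2.9 .
\]
Also $g_3(\theta)=3-\theta^2/6+O(\theta^4)$.

$iii)$ The function $3\theta+\sin\theta\cos\theta-4\sin\theta$ vanishes at $0$, and its derivative is $2(1-\cos\theta)^2$.
\end{proof}

\section{Inequalities between mean curvature integrals}

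\subsection{Consecutive integrals in hyperbolic space}

\begin{teo}\label{teo:three}
Every convex domain in $\HH^{n+1}$ satisfies $\Delta_i>0$ for $0\leq i\leq n-1$, and
\[
(i+3)\,\Delta_{i+1}>(i+1)\,\Delta_i,\qquad 0\leq i\leq n-2 .
\]
\end{teo}

\begin{proof}
Insert in \eqref{eq:formula} the expansion
\[
E_{i-1}(skI+uh')=\sum_p\binom{i-1}p(sk)^{i-1-p}u^pE_p(h').
\]
The result is
\[
W_i(K)=\int_Kk^i+\frac1n\sum_{p=0}^{n-1}\int_{\partial K}E_p(h')\,k^{i-p-1}m_{i,p},
\]
where, at each point of $\partial K$, the number $m_{i,p}$ is the moment \eqref{eq:moments} of the function $\chi_p$. Hence
\[
\Delta_i=\int_Kk^i(k-1)+\frac1n\sum_{p=0}^{n-1}\int_{\partial K}E_p(h')\,d_{i,p},
\]
with $d_{i,p}$ as in Lemma \ref{lema:model}. By convexity $E_p(h')\geq0$. By Lemmas \ref{lema:model} and \ref{lema:chi}, the boundary terms satisfy both inequalities in non-strict form. The integral over $K$ is positive and increasing in $i$, because $k>1$.
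\end{proof}

\begin{teo}\label{teo:main}
Let $K\subset\HH^{n+1}$ be a convex domain with $n\geq4$. Then
\[
M_0(K)<M_1(K)<\dots<M_{n-2}(K).
\]
For each $0\leq j\leq n-3$, the infimum of $M_{j+1}/M_j$ over all convex domains is $1$.
\end{teo}

\begin{proof}
By \eqref{eq:differences} and Theorem \ref{teo:three},
\[
M_{j+1}-M_j>\Big(\frac{(n-j-1)(j+1)}{j+3}-1\Big)\Delta_j .
\]
For $j=0$ the coefficient is $(n-4)/3\geq0$. For $1\leq j\leq n-3$ it is at least $(j-1)/(j+3)\geq0$. Large balls show that the infimum is $1$.
\end{proof}

\begin{prop}
Every convex domain in $\HH^{n+1}$ satisfies $M_{n-1}>\frac n{n+1}M_{n-2}$.
\end{prop}

\begin{proof}
By \eqref{eq:MW} and Theorem \ref{teo:three},
\begin{align*}
M_{n-1}&=\Delta_{n-1}+\Delta_{n-2}+nW_{n-2}>\frac{2n}{n+1}\Delta_{n-2}+nW_{n-2},\\
M_{n-2}&=2W_{n-1}+(n-2)W_{n-3}\leq2\Delta_{n-2}+nW_{n-2}.\qedhere
\end{align*}
\end{proof}

\subsection{Total mean curvature and area}

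\begin{teo}\label{teo:CH}
Let $K$ be a convex domain in an $(n+1)$-dimensional Cartan--Hadamard manifold with sectional curvature at most $-1$. Then
\[
\int_{\partial K}H>c_n\area(\partial K),\qquad\text{where}\quad c_2=\frac\pi2,\quad c_3=2.9,\quad c_n=n\ \text{ for }n\geq4 .
\]
For $n\neq3$ the constant is optimal, already in $\HH^{n+1}$.
\end{teo}

\begin{proof}
By the Hessian comparison theorem, $\mathcal A\geq\coth\rho\cdot I$ on $\xi^\perp$. Hence $a>1$. Also $\tr\mathcal A-a>n-1$, as this is the trace of $\mathcal A$ on $\{\xi,e\}^\perp$. Moreover $\cos\theta\geq0$, $\theta\cot\theta\leq1$ and $\tr h'\geq0$. So the integrand on the right of \eqref{eq:riem} is larger than $g_n(\theta)$, and Lemma \ref{lema:g} gives the inequality.

For $n\geq4$, large balls show that $c_n$ is optimal. For $n=2$, approximate large discs by convex domains and use \eqref{eq:disc}.
\end{proof}

For $n=2$ we have $\int H=2M_1$, so this proves statement $ii)$ of the introduction. By continuity, every compact convex polyhedron in $\HH^3$ satisfies
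\[
\sum_e\ell_e\,\beta_e\geq\frac\pi2\area ,
\]
where $\ell_e$ is the length and $\beta_e$ the exterior dihedral angle of the edge $e$.

\begin{cor}\label{cor:rankone}
Let $X$ be the complex hyperbolic space of complex dimension $m\geq4$, the quaternionic hyperbolic space of quaternionic dimension $m\geq2$, or the octonionic hyperbolic plane, with curvature in $[-4,-1]$. Put $N=2m$, $4m+2$ or $22$ respectively. Then every convex domain $K\subset X$ satisfies
\[
\int_{\partial K}H>N\area(\partial K),
\]
and the constant is optimal.
\end{cor}

\begin{proof}
On $\xi^\perp$ the eigenvalues of $\mathcal A$ are $\coth\rho$ and $2\coth2\rho$. Hence $\mathcal A>\mathcal A_0$, where $\mathcal A_0$ has eigenvalues $1$ and $2$ and trace $N$. Let $a_0=\mathcal A_0(e,e)\leq2$. The integrand on the right of \eqref{eq:riem} is larger than
\[
N+(N-a_0)\Big(\frac\theta{\sin\theta}-1\Big)-a_0(1-\cos\theta).
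\]
This is at least $N$ by Lemma \ref{lema:g} $iii)$, because $N\geq8\geq4a_0$. On large spheres $H$ tends to $N$.
\end{proof}

\begin{ob}
The inequality $M_1>M_0$ fails in $\HH^4$. Fix $\theta_0>0$ with $g_3<3$ on $(0,\theta_0]$. From a large ball $B_R$ remove a maximal family of disjoint caps, cut off by hyperplanes that meet the sphere at angle $\theta_0$. The size of the caps has a positive finite limit as $R\to\infty$, so the flat faces carry a fixed proportion of the area. Round off each edge, keeping the rotational symmetry about the axis of its cap. Then $h'$ stays bounded on the rounded part, whose area can be made arbitrarily small. The last term in \eqref{eq:M1} vanishes on the flat faces and on the spherical part. Since $\coth\rho\to1$ uniformly on the boundary, $M_1<M_0$ for large $R$.
\end{ob}

\section{Santal\'o's problem for large areas}

In this section $n=2$, so $h'$ is a number. Put $\mathcal D=2M_1-\frac\pi2M_0$. By \eqref{eq:M1}, for every interior point $o$ of a convex domain $K$,
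\begin{equation}\label{eq:D}
\mathcal D(K)=\int_{\partial K}g_2(\theta)(\coth\rho-1)+\int_{\partial K}\Big(g_2(\theta)-\frac\pi2\Big)+\int_{\partial K}(1-\theta\cot\theta)\,h' .
\end{equation}
The three integrands are nonnegative. We use the last two to show that a large domain with $\mathcal D$ bounded looks like a plane near some point. Then we move $o$ to that point and use the first.

\subsection{Limits of domains with bounded deficit}
We say that a sequence of convex sets \emph{converges} to a closed convex set $L\subset\HH^3$ if, in the Klein model, it converges in the Hausdorff metric to a set whose intersection with the open ball is $L$.

\begin{lema}\label{lema:inradius}
If a convex domain $K$ contains a ball of radius $r$, then $\mathcal D(K)\geq4\pi c_0\sinh^2r$.
\end{lema}

\begin{proof}
Take $o$ at the center of the ball. The product $\cos\theta\sinh\rho$ is the hyperbolic sine of the distance from $o$ to the tangent plane, so it is at least $\sinh r$. By \eqref{eq:D} and Lemma \ref{lema:g} $i)$, in polar coordinates,
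\[
\mathcal D(K)\geq c_0\int_{\partial K}\cos^2\theta=c_0\int_{S^2}\cos\theta\,\sinh^2\rho\geq4\pi c_0\sinh^2r .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:plane}
Let $K_l\subset\HH^3$ be convex domains with $\diam K_l\to\infty$ and $\mathcal D(K_l)$ bounded. After passing to a subsequence and applying isometries, $K_l$ converges to a totally geodesic plane.
\end{prop}

\begin{proof}
Choose interior points $o_l\in K_l$, and let $\mu_l$ be the measure on $\partial K_l$ given by the last two integrands of \eqref{eq:D}. The total mass of $\mu_l$ is bounded.

By Lemma \ref{lema:inradius}, the minimum of $\rho$ on $\partial K_l$ is bounded. The maximum tends to infinity, and $\partial K_l$ is connected. Divide the range of $\rho$ on $\partial K_l$ into equal intervals whose number and length both tend to infinity. Take one of the corresponding shells of least $\mu_l$-measure, and a point $x_l\in\partial K_l$ in the middle of it. Then $d(x_l,o_l)\to\infty$, and the ball of any fixed radius centered at $x_l$ has $\mu_l$-measure tending to zero.

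Applying isometries and passing to a subsequence, we may assume that $x_l=x$ is fixed, that $o_l$ tends to an ideal point, and that $K_l$ converges to a set $L\ni x$. We use the half-space model $\{(z,y):z\in\R^2,\ y>0\}$ with this ideal point at infinity. Then $L$ contains the upward vertical ray from each of its points. The fields $\nabla\rho$ converge smoothly on compact sets to the downward unit vertical field, which we again call $\xi$.

The two parts of $\mu_l$ are obtained by integrating over $N(K_l)$ the forms
\[
\Big(g_2(\theta)-\frac\pi2\Big)\kappa_0
\qquad\text{and}\qquad
\frac{1-\theta\cot\theta}{\sin^2\theta}\,\gamma,\quad\text{where }\gamma=\langle dx,\xi\rangle\wedge\langle\nabla v,v\times\xi\rangle .
\]
Here $\theta$ is the angle between $v$ and $\xi$. Both forms are smooth where $\theta<\pi$, and $\theta\leq\pi/2$ on all the normal cycles involved. By the convergence of normal cycles, each of the two forms induces the zero measure on $L$. We distinguish three cases.

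\emph{Case $\dim L=1$.} Then $L$ is a vertical ray or line. Over it, $N(L)$ consists of circles on which $\theta=\pi/2$, and the second measure is $2\pi$ times arc length. This is impossible.

\emph{Case $\dim L=2$.} Then $L$ lies in a vertical plane $P$. Over almost every point of the relative boundary of $L$, with unit tangent $T$, the normal cycle contains a half circle. The density of $\gamma$ with respect to arc length on the boundary and angle on the half circle is $\langle T,\xi\rangle^2$. The rest of $N(L)$ does not contribute. Hence $T$ is horizontal almost everywhere, and $L$ is either $P$ or $P\cap\{y\geq y_0\}$.

\emph{Case $\dim L=3$.} The first measure vanishes, so by Lemma \ref{lema:g} $i)$ the tangent plane of $\partial L$ is vertical almost everywhere. Now $L$ is the intersection of its supporting half-spaces at those points. Hence $L=\Omega\times(0,\infty)$ for a convex set $\Omega\subset\R^2$. The second measure is the product of the curvature measure of $\partial\Omega$ with $dy/y$. So $\Omega$ is a strip, a half-plane or the whole plane. The last two possibilities are excluded by Lemma \ref{lema:inradius}.

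In each of the remaining cases, the images of $L$ under the isometries $(z,y)\mapsto(\varepsilon z,\varepsilon y)$ converge to a plane as $\varepsilon\to0$. A diagonal argument completes the proof.
\end{proof}

\subsection{The least total mean curvature}

\begin{teo}\label{teo:santalo}
For every $\varepsilon>0$ there exists $d>0$ such that every convex domain $K\subset\HH^3$ with $\diam K\geq d$ satisfies
\[
M_1(K)\geq\frac\pi4M_0(K)+\pi^2-\varepsilon .
\]
Consequently $\inf\{M_1(K):M_0(K)=A\}=\frac\pi4A+\pi^2+o(1)$ as $A\to\infty$.
\end{teo}

\begin{proof}
Suppose that there are convex domains $K_l$ with $\diam K_l\to\infty$ and $\mathcal D(K_l)<2\pi^2-2\varepsilon$. By Proposition \ref{prop:plane} we may assume that they converge to a plane $P$. Choose interior points $o_l\in K_l$ converging to a point $o\in P$. The area measures of $\partial K_l$ converge weakly to twice the area measure of $P$. Apply \eqref{eq:D} with the points $o_l$, keep only the first integral, and use $g_2\geq\pi/2$. This gives
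\[
\liminf_l\mathcal D(K_l)\geq\frac\pi2\cdot2\int_P(\coth\rho-1)=2\pi^2\int_0^\infty e^{-\rho}\,d\rho=2\pi^2,
\]
a contradiction.

Since $M_0$ is monotone on convex sets, the diameter tends to infinity with the area. This gives the lower bound for the infimum. By \eqref{eq:disc},
\[
M_1(D_R)=\frac\pi4M_0(D_R)+\pi^2(1-e^{-R}).
\]
Approximating $D_R$ by convex domains of the same area gives the upper bound.
\end{proof}

\begin{cor}
Every convex domain in $\HH^3$ of sufficiently large area satisfies
\[
M_1^2\geq4\pi M_0+\frac{\pi^2}{16}M_0^2,
\]
and the coefficient $\pi^2/16$ cannot be increased.
\end{cor}

\begin{proof}
By Theorem \ref{teo:santalo}, $M_1^2\geq\frac{\pi^2}{16}M_0^2+\big(\frac{\pi^3}2-o(1)\big)M_0$, and $\pi^3/2>4\pi$. The discs \eqref{eq:disc} show that the coefficient is optimal.
\end{proof}

\begin{ob}
This is the optimal form of \eqref{eq:GhS} for large areas. We do not know whether it holds for all areas.
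\end{ob}

\begin{thebibliography}{99}

\bibitem{Fu} J.~H.~G. Fu, \emph{Some remarks on Legendrian rectifiable currents}, Manuscripta Math. \textbf{97} (1998), 175--187.

\bibitem{GS} E. Gallego and G. Solanes, \emph{Integral geometry and geometric inequalities in hyperbolic space}, Differential Geom. Appl. \textbf{22} (2005), 315--325.

\bibitem{GhS} M. Ghomi and J. Spruck, \emph{Minkowski inequality in Cartan--Hadamard manifolds}, Int. Math. Res. Not. IMRN (2023), 17892--17910.

\bibitem{GhS2} M. Ghomi and J. Spruck, \emph{Total mean curvatures of Riemannian hypersurfaces}, Adv. Nonlinear Stud. \textbf{23} (2023).

\bibitem{Na} J. Nat\'ario, \emph{A Minkowski-type inequality for convex surfaces in the hyperbolic 3-space}, Differential Geom. Appl. \textbf{41} (2015), 102--109.

\bibitem{RZ} J. Rataj and M. Z\"ahle, \emph{Curvature measures of singular sets}, Springer Monographs in Mathematics, Springer, 2019.

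\bibitem{Sa63} L.~A. Santal\'o, \emph{A relation between mean curvatures of parallel convex bodies in spaces of constant curvature} (Spanish), Rev. Un. Mat. Argentina \textbf{21} (1963), 131--137.

\bibitem{ST} G. Solanes and J.~A. Trillo, \emph{Tube formulas for valuations in complex space forms}, arXiv:2304.06589.

\bibitem{WX} G. Wang and C. Xia, \emph{Isoperimetric type problems and Alexandrov--Fenchel type inequalities in the hyperbolic space}, Adv. Math. \textbf{259} (2014), 532--556.

\bibitem{WZ} Y. Wei and X. Zhang, \emph{Alexandrov--Fenchel inequalities for convex bodies in hyperbolic space}, arXiv:2611.41083.

\bibitem{Za} M. Z\"ahle, \emph{Approximation and characterization of generalised Lipschitz--Killing curvatures}, Ann. Global Anal. Geom. \textbf{8} (1990), 249--260.

\end{thebibliography}

\end{document}
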